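\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stable equilibria and positive definite integrals\\
of analytic integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stability of an equilibrium of an integrable Hamiltonian system is
usually proved by finding a positive definite first integral. We study
the converse problem for real analytic Liouville integrable systems,
with no assumption on the singularities of the momentum map. For two
degrees of freedom, every isolated stable equilibrium has a smooth
positive definite integral, and an analytic one if its multiplicity is
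finite. For each $n\geqslant3$ we construct a polynomial integrable
system with $n$ degrees of freedom and a stable elliptic equilibrium
that has no continuous Lyapunov function and no positive definite formal
integral. Thus Lyapunov stability does not imply formal stability. For
non-resonant systems of any dimension the converse theorem holds in the
class of subanalytic, possibly discontinuous, integrals. This yields a
power law for the deviation of trajectories and a topological test for
instability.
\end{abstract}

\section{Introduction}\label{sec1}

By the theorem of A.M.\,Lyapunov, an equilibrium is stable if some
continuous first integral has a strict minimum at it. N.G.\,Chetaev
\cite{Chet} made a working method of this fact by combining the known
integrals of a problem. In the form given by V.I.\,Arnold \cite{Arn} it
is known as the energy--Casimir method \cite{HMRW}. G.K.\,Pozharitskii
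\cite{Pozh} observed that a positive definite function of given
integrals exists exactly when the equilibrium is an isolated point of
their common level. For Liouville integrable systems, where a complete
set of integrals is at hand, the converse problem arises: can the
stability of every stable equilibrium be proved in this way, at least
after a better choice of the integrals?

Positive answers are known under additional assumptions. If the
frequencies of an elliptic equilibrium of an analytic integrable system
are rationally independent, the required integral comes from the
convergent Birkhoff normalization of H.\,Ito \cite{Ito}. The
normalization converges in the resonant case too \cite{Zung}, but then
it need not provide a definite integral. At a non-degenerate singular
point of rank zero of a non-resonant system, stability is equivalent to
ellipticity and the converse again holds; see \cite{BolIz}.
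A.V.\,Bolsinov, A.V.\,Borisov and I.S.\,Mamaev \cite{BBM} related the
stability of periodic solutions of systems with two degrees of freedom
to the topology of integral manifolds. A.\,Izosimov \cite{Iz} gave a
sufficient condition for stability in terms of the spectral curve of a
Lax pair, and R.M.\,Tudoran \cite{Tud} treated non-degenerate equilibria
of vector fields with the maximal number of integrals. To our knowledge,
the problem for arbitrary degenerate singularities of the momentum map
has remained open. For general smooth vector fields a continuous
autonomous Lyapunov function need not exist \cite{AusSei},
\cite{BacRos}, but the standard examples are neither analytic nor
Hamiltonian.

A related question concerns formal stability in the sense of J.\,Moser
\cite{Moser} and A.D.\,Bruno \cite{Bruno}, that is, the existence of a
positive definite formal integral. B.\,Fayad \cite{Fayad} showed that a
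formally stable equilibrium of an analytic Hamiltonian may be unstable.
We know of no earlier answer to the opposite question, whether a stable
elliptic equilibrium must be formally stable.

The present paper solves the converse problem for isolated equilibria.
For two degrees of freedom the answer is positive (Theorem~\ref{th3}).
For any larger number it is negative, even if arbitrary continuous
Lyapunov functions are allowed, and the same examples are stable without
being formally stable (Theorem~\ref{th4}).

We begin with what remains true in all dimensions. For a non-resonant
system, the size of the nearby integral manifolds defines a subanalytic
integral, and this integral always detects stability
(Theorem~\ref{th1}). Its sublevel sets are triangulable, which leads to
a necessary condition for stability in terms of the Euler characteristic
(Theorem~\ref{th2}).

\section{Integral manifolds and the criterion of stability}\label{sec2}

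Consider $\R^{2n}$ with the standard symplectic structure. Let
$B_\delta$ be the open ball $|x|<\delta$, and put $B=B_R$ for a fixed
small $R$. Suppose that the functions $F_1=H,F_2,\dots,F_n$ are real
analytic in a neighborhood of $\overline B$ and satisfy
\begin{equation}\label{eq2_1}
\{F_i,F_j\}=0,\quad dF_1\wedge\dots\wedge dF_n\not\equiv0,\quad
F_i(0)=0,\quad dH(0)=0.
\end{equation}
Denote by $F=(F_1,\dots,F_n)$ the momentum map and by $\varphi^t$ the
flow of $H$. A function $V$ is {\it positive definite} if $V(0)=0$ and
$V>0$ in a punctured neighborhood of $0$. Put
$$
m(\delta)=\sup\{|\varphi^t(x)|:\ x\in B_\delta,\ t\geqslant0\},
$$
with the convention that $m(\delta)=R$ if one of these trajectories
leaves $B$. The equilibrium $0$ is {\it stable} if $m(\delta)\to0$ as
$\delta\to0$.

\begin{lemma}\label{lem1}
If $m(\delta)<R$, then $|\varphi^t(x)|\leqslant m(\delta)$ for all
$x\in B_\delta$ and all real~$t$.
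\end{lemma}

\begin{proof}
The set $U=\bigcup_{t\geqslant0}\varphi^t(B_\delta)$ is open and its
closure lies in $B$. For $t\geqslant0$ the subset $\varphi^t(U)$ of $U$
has the same volume as $U$, so it is dense in $U$. Hence
$\varphi^t(\overline U)=\overline U$, and $\overline U$ is invariant in
both directions of time.
\end{proof}

The word ``subanalytic'' always means globally subanalytic. We use the
following standard facts \cite{vdD}, \cite{vdDM}.

(S1) Sets defined by first-order formulas from subanalytic sets are
subanalytic. Every subanalytic set has a finite stratification by
connected subanalytic analytic manifolds, and every compact one is
triangulable. A subanalytic function on a manifold is continuous on a
dense open set. If it is of class $C^1$, it has finitely many critical
values.

(S2) A positive subanalytic function of small $\delta>0$ has the form
$c\,\delta^\theta(1+o(1))$ with rational $\theta$. Any point of the
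closure of a subanalytic set is the endpoint of an analytic arc in this
set.

(S3) (Hardt's theorem.) A continuous subanalytic map is subanalytically
trivial over each piece of some finite subanalytic partition of the
target. In particular, a closed subanalytic set is near each of its
points a cone over its {\it link}, the intersection with a small sphere.
Also, if $V\geqslant0$ is continuous and subanalytic on a compact set,
then $\{V\leqslant\delta\}$ has the homotopy type of $\{V=0\}$ for small
$\delta$.

Let $C(x)$ be the connected component of $x$ in
$\overline B\cap F^{-1}(F(x))$. We call the system {\it non-resonant}
if, for a dense set of points $x\in B$, the positive half-trajectory of
$x$ either leaves $B$ or is dense in $C(x)$. This condition is inherited
by smaller balls. It holds if $B$ is a part of a system with compact
fibers in which the Liouville tori with rationally independent
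frequencies are dense.

Introduce the size of an integral manifold,
$$
r(x)=\max\{|y|:\ y\in C(x)\},
$$
and let $\mathcal D\subset B$ be the interior of the set of continuity
points of $r$. A singular fiber may be much larger than all regular
fibers near it. To discard such fibers, put
\begin{equation}\label{eq2_2}
\rho(x)=\lim_{\delta\to0}\ \sup\{r(y):\ y\in\mathcal D,\
|y-x|<\delta\},\qquad x\in B.
\end{equation}
This is an analogue, for fibers instead of trajectories, of the first
prolongation used in \cite{AusSei}.

\begin{lemma}\label{lem2}
The set $\mathcal D$ is dense in $B$. The function $\rho$ is subanalytic
and upper semicontinuous, and $\rho(x)\geqslant|x|$. If an analytic
function $V$ commutes with all $F_i$, then $\rho$ is constant on the
trajectories of $V$ in $B$.
\end{lemma}

\begin{proof}
Apply (S3) to $F|_{\overline B}$. Over each piece of the partition the
model fiber has finitely many components, all of them subanalytic. Hence
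the relation $y\in C(x)$ is subanalytic. By (S1) so are $r$,
$\mathcal D$ and $\rho$, and $\mathcal D$ is dense. Semicontinuity and
the inequality follow from (\ref{eq2_2}).

A segment of a trajectory of $V$ contained in $B$ lies in one set
$C(x)$. Therefore the local flow of $V$ preserves $r$. Since it consists
of local homeomorphisms, it also preserves $\mathcal D$ and $\rho$.
\end{proof}

\begin{theorem}\label{th1}
For a non-resonant system $(\ref{eq2_1})$ the following conditions are
equivalent:

1) the equilibrium is stable;

2) $\rho(0)=0$;

3) there are $c>0$ and a rational $\theta\in(0,1]$ such that near $0$
$$
|x|\leqslant\rho(x)\leqslant c\,|x|^\theta .
$$
In this case $m(\delta)=c_0\,\delta^{\theta}(1+o(1))$ for some $c_0>0$
and some such $\theta$. The equilibrium is unstable if and only if there
is an analytic arc $x(s)$ with $x(0)=0$ such that $x(s)\in\mathcal D$
and $r(x(s))\geqslant{\rm const}>0$ for $s>0$.
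\end{theorem}

\begin{proof}
Put $\mu(\delta)=\sup_{B_\delta}\rho=\sup_{\mathcal D\cap B_\delta}r$.
This function is subanalytic, satisfies $\mu(\delta)\geqslant\delta$ and
tends to $\rho(0)$ as $\delta\to0$.

Suppose $\mu(\delta)<R$. For $x\in B_\delta$, Lemma~\ref{lem2} gives
$|\varphi^t(x)|\leqslant\rho(\varphi^t(x))=\rho(x)\leqslant\mu(\delta)$
as long as the trajectory stays in $B$. So it never leaves $B$, and
$m(\delta)\leqslant\mu(\delta)$.

Suppose $m(\delta)<R$. Any $y\in\mathcal D\cap B_\delta$ is a limit of
points $y'\in B_\delta$ whose half-trajectories are dense in $C(y')$.
For them $r(y')\leqslant m(\delta)$. As $r$ is continuous at $y$, we
obtain $\mu(\delta)\leqslant m(\delta)$.

Thus $m(\delta)=\mu(\delta)$ whenever one of these numbers is less than
$R$, and 1) is equivalent to 2). If they hold, (S2) gives the asymptotic
formula with $0<\theta\leqslant1$, and 3) follows from
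$\rho(x)\leqslant\mu(2|x|)$. Clearly 3) implies 2). An arc as in the
statement forces $\rho(0)>0$. Conversely, if $\rho(0)>0$, we find it by
applying (S2) to the set $\{y\in\mathcal D: r(y)>\rho(0)/2\}$.
\end{proof}

\begin{remark}\label{rem1}
Let the $F_i$ be polynomials with rational coefficients and let $R$ be
rational. Take a cylindrical decomposition of the graph of
$F|_{\overline B}$, with the values of $F$ as the first coordinates.
Each cell meets each fiber in a connected or empty set, and the
adjacency of two cells within a fiber is a first-order condition. So the
relation $y\in C(x)$ can be computed, and $\rho(0)=0$ becomes a sentence
of the theory of real closed fields. Hence stability is decidable for
polynomial integrable systems that are known to be non-resonant in $B$.
\end{remark}

\section{Topology of the zero level}\label{sec3}

The Euler characteristic is a familiar obstruction to stability; see,
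for example, \cite{KozTre}. Theorem~\ref{th1} supplies the triangulable
invariant neighborhoods needed to apply it to a singular fiber. We need
one auxiliary statement. For an analytic function $V$ on $\overline B$
and a set $A\subset\overline B$, write $A[\delta]=A\cap\{V=\delta\}$.

\begin{lemma}\label{lem3}
Let $A_\eps$, $\eps>0$, be an increasing subanalytic family of compact
subsets of $\overline B$. There is $\eps_0>0$ with the following
property. If $0<\eps_1<\eps_2<\eps_0$, then for all sufficiently small
$\delta>0$ the inclusion
$j:A_{\eps_1}[\delta]\to A_{\eps_2}[\delta]$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
By (S3) and cell decomposition of the $(\eps,\delta)$-plane, the family
$A_\eps[\delta]$ is trivial over a set $0<\eps<\eps_0$,
$0<\delta<d(\eps)$, where $d$ is continuous and positive. Fix $\delta$
below the minimum of $d$ on $[\eps_1,\eps_2]$, and let $Y$ be the total
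space of the family over this segment. The inclusions $i_1,i_2$ of the
two end fibers into $Y$ are homotopy equivalences. The maps
$x\mapsto(x,\eps)$ form a homotopy from $i_1$ to $i_2\circ j$. Hence $j$
is a homotopy equivalence.
\end{proof}

\begin{theorem}\label{th2}
Let the system $(\ref{eq2_1})$ be non-resonant, and let $G_1,\dots,G_k$
be any analytic first integrals vanishing at $0$. Let $L$ be the link at
$0$ of their common zero set. If the equilibrium is stable, then
$\chi(L)=0$.
\end{theorem}

\begin{proof}
Shrink $B$ so that $V=G_1^2+\dots+G_k^2$ is analytic near $\overline B$.
For a dense set of points $x$ near $0$ the integral $V$ is constant on
$C(x)$, and then $\{V,F_i\}(x)=0$. So $V$ commutes with all $F_i$.

Let $U_\eps$ be the closure of $\{\rho<\eps\}$. By Lemma~\ref{lem2} and
Theorem~\ref{th1}, for small $\eps$ it is a compact subanalytic
neighborhood of $0$, it lies in $\overline B_\eps$, and it is invariant
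under the flow of $V$. A small $\delta>0$ is a regular value of $V$.
Thus the compact polyhedron $U_\eps[\delta]$ carries a flow without
equilibria. The shift by a small time has no fixed points and is
homotopic to the identity. By the Lefschetz theorem,
$\chi(U_\eps[\delta])=0$.

Choose small $\eps_1<\eps_2<\eps_3<\eps_4$ with
$U_{\eps_1}\subset\overline B_{\eps_2}\subset
U_{\eps_3}\subset\overline B_{\eps_4}$. By Lemma~\ref{lem3}, for small
$\delta$ the composition of any two consecutive maps in the chain
$$
U_{\eps_1}[\delta]\to\overline B_{\eps_2}[\delta]\to
U_{\eps_3}[\delta]\to\overline B_{\eps_4}[\delta]
$$
is a homotopy equivalence. Then so is the middle map. Therefore
$M=\overline B_{\eps_2}[\delta]$ has zero Euler characteristic.

For small $\delta$, both $M$ and
$M'=\partial B_{\eps_2}\cap\{V\leqslant\delta\}$ are compact manifolds
of odd dimension $2n-1$, and they have the same boundary. Hence
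$\chi(M')=\frac12\chi(\partial M)=\chi(M)=0$. It remains to note that
$M'$ has the homotopy type of $L$.
\end{proof}

\begin{remark}\label{rem2}
In particular, the equilibrium of a non-resonant system is unstable if
the germ of $F^{-1}(0)$ is a curve, or a submanifold of odd dimension.
This is so even when the whole fiber consists of equilibria. If this
germ has dimension at most one, then stability is equivalent to the
positive definiteness of $F_1^2+\dots+F_n^2$.
\end{remark}

\section{Two degrees of freedom}\label{sec4}

In this section $n=2$, and the equilibrium is supposed to be isolated
and stable. Non-resonance is not assumed. Take $R$ so small that
$dH\ne0$ on $\overline B\setminus\{0\}$ and the set $H=0$ has conic
structure in $\overline B$. Put
$$
\Sigma=\{x\in B:\ H(x)=0,\ x\ne0\}.
$$
It is an analytic three-dimensional manifold with finitely many
components, each having $0$ in its closure.

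The given integral $F_2$ may be constant on a component of $\Sigma$. We
first replace it with a better one.

\begin{lemma}\label{lem4}
On some neighborhood $N$ of $\Sigma$ in $B\setminus\{0\}$ there is an
analytic first integral $G$ such that $G|_\Sigma$ is subanalytic and is
non-constant on each component. If $H$ is irreducible in the ring of
real analytic germs at $0$, then, for small $R$, we can take $G$
analytic near $\overline B$ with $G(0)=0$.
\end{lemma}

\begin{proof}
Fix a component of $\Sigma$ and put $G_0=F_2$. If $G_l$ equals a
constant $a_l$ on this component, then $G_{l+1}=(G_l-a_l)/H$ is an
analytic first integral near it, because $dH\ne0$. We have
\begin{equation}\label{eq4_1}
dH\wedge dF_2=H^l\,dH\wedge dG_l .
\end{equation}
The left side cannot vanish to infinite order, so the process stops. The
last function has the form $(F_2-P(H))/H^l$ with a polynomial $P$. Its
values on the component are limits of a subanalytic function, so they
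define a subanalytic function. Choosing disjoint neighborhoods of the
components, we obtain $G$.

If $H$ is irreducible, perform the division
$G_{l+1}=(G_l-G_l(0))/H$ in the ring of germs as long as it is possible.
It stops by (\ref{eq4_1}) and gives a germ $G=G_l-G_l(0)$ coprime with
$H$. The set $H=G=0$ then has dimension at most two near $0$. If $G$
were constant on a component of $\Sigma$, it would equal $G(0)=0$ on a
set of dimension three.
\end{proof}

Fix such $G$ and denote its local flow by $\psi^s$. Fix also $\delta>0$
with $m(\delta)<R$. Call a point $x\in\Sigma\cap B_\delta$ {\it
exceptional} if there is a positive analytic function $T$ near $x$ such
that $\varphi^{T(y)}(y)=y$ for all $y\in\R^4$ close to $x$.

\begin{proposition}\label{prop1}
If an exceptional point exists, then the system has an analytic positive
definite first integral.
\end{proposition}

\begin{proof}
We use the classical relation between period and energy \cite{Gordon}.
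Differentiating the identity $\varphi^{T(y)}(y)=y$, we see that the
linear map $v\mapsto v-dT(v)X_H$ is symplectic. This means that
$dT\wedge dH=0$. So near the exceptional point $x$ we have $T=\tau(H)$,
where $\tau$ is analytic and positive on some interval $(-h_0,h_0)$.

The map $y\mapsto\varphi^{\tau(H(y))}(y)$ is analytic on
$B_\delta\cap\{|H|<h_0\}$ and is the identity near $x$. The set
$B_\delta\cap\{H=0\}$ is connected, so this map is the identity near $0$
as well. The required integral is
$$
V(y)=\int_0^1\bigl|\varphi^{s\tau(H(y))}(y)\bigr|^2\,ds. \qedhere
$$
\end{proof}

\begin{proposition}\label{prop2}
Suppose that there are no exceptional points. Let $c$ be a regular value
of $G|_\Sigma$, and let $S$ be a component of $\Sigma\cap\{G=c\}$ that
meets $B_\eta$, where $\eta\leqslant\delta$. Then $S$ is compact and
lies in $\overline B_{m(\eta)}$.
\end{proposition}

\begin{proof}
Take $x\in S\cap B_\eta$. By Lemma~\ref{lem1}, the full trajectories of
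the points close to $x$ stay away from both $\partial B$ and $0$. Since
$H$ is small on them, they lie in a compact set $E\subset N$. Choose
$s_0>0$ and a compact set $E'\subset N$ such that $\psi^s(E)\subset E'$
for $|s|\leqslant s_0$.

Suppose that a point $y$ of one of these trajectories satisfies
\begin{equation}\label{eq4_2}
\varphi^T(y)=\psi^\sigma(y),\qquad 0<|\sigma|\leqslant s_0 .
\end{equation}
The flows commute, so
$\psi^{k\sigma+s}\varphi^t(y)=\psi^s\varphi^{t+kT}(y)$ for all integers
$k$, all $t$ and $|s|\leqslant s_0$. Hence the joint orbit of $y$ is
defined for all $(t,s)\in\R^2$ and lies in $E'$.

Let us show that the joint orbit of $x$ has the same property. Note that
the times of the two flows are local coordinates on the levels of
$(H,G)$ near $S$.

If $x$ is not periodic, take a limit point $w\in S$ of its trajectory.
The trajectory passes through two different points $\psi^{s_1}(w)$ and
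$\psi^{s_2}(w)$ with small $s_1,s_2$. The first of them satisfies
(\ref{eq4_2}).

If $x$ is periodic, the implicit function theorem gives analytic
functions $T(y)>0$ and $\sigma(y)$ near $x$ such that
$\varphi^{T(y)}(y)=\psi^{\sigma(y)}(y)$ and $\sigma(x)=0$. Since $x$ is
not exceptional, $\sigma\not\equiv0$. So (\ref{eq4_2}) holds for points
$y$ arbitrarily close to $x$, and we pass to the limit.

The joint orbit of $x$ is open and closed in $S$, hence equal to $S$.
Thus $S\subset E'$ is compact. By the Liouville--Arnold theorem, a
neighborhood of $S$ is fibered by invariant tori, and the ratio of the
frequencies is an analytic function of $(H,G)$ with values in the
projective line. It is not a rational constant, for otherwise $x$ would
be exceptional. Therefore $S$ is a limit of tori with dense
trajectories. These tori meet $B_\eta$, so they lie in
$\overline B_{m(\eta)}$.
\end{proof}

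\begin{proposition}\label{prop3}
If there are no exceptional points, then none of the sets
$Z_c=\Sigma\cap\{G=c\}$ has $0$ in its closure.
\end{proposition}

\begin{proof}
Suppose the contrary. The set $Z_c$ is subanalytic, of dimension at most
two. Choose a stratification of it.

First let $0$ lie in the closure of a two-dimensional stratum. Let $k$
be the generic order of vanishing of $(G-c)|_\Sigma$ along this stratum.
The points where the order is greater form a nowhere dense subanalytic
set. Its complement has a component $S'$ with $0$ in its closure.

Fix $y\in S'$, take $x\in S'$ with $2|x|\leqslant\delta$, and join $x$
to $y$ by an embedded arc in $S'$. In a neighborhood of this arc in
$\Sigma$ we have $G-c=\pm u^k$ with a submersion $u$. For small $a>0$
the surface $u=a$ contains a nearby arc, and $c\pm a^k$ is a regular
value of $G|_\Sigma$ by (S1). Apply Proposition~\ref{prop2} and let
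$a\to0$. We obtain
\begin{equation}\label{eq4_3}
|y|\leqslant m(2|x|).
\end{equation}
As $x\to0$, this contradicts stability.

In the remaining case $Z_c$ has dimension at most one near $0$ and
contains a half-branch ending at $0$. The set $Z_c$ is invariant and
contains no equilibria, so this half-branch lies on one trajectory. By
Lemma~\ref{lem1} its points satisfy (\ref{eq4_3}), and we come to the
same contradiction.
\end{proof}

\begin{theorem}\label{th3}
An isolated equilibrium of an analytic Liouville integrable system with
two degrees of freedom is stable if and only if the system has a
positive definite first integral of class $C^\infty$ near it. If the
germ of $H$ is irreducible, in particular if the equilibrium has finite
multiplicity, then this integral can be chosen real analytic.
\end{theorem}

\begin{proof}
The condition is sufficient by Lyapunov's theorem. Let the equilibrium
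be stable. If $\Sigma$ is empty, take $H^2$. By Proposition~\ref{prop1}
we may also suppose that there are no exceptional points.

If $H$ is irreducible, take $G$ analytic at $0$. By
Proposition~\ref{prop3} with $c=0$, the integral $H^2+G^2$ is positive
definite. Finite multiplicity means that $0$ is an isolated complex
critical point of $H$. It implies irreducibility, because the common
zeros of two factors of $H$ in $\mathbb C^4$ would form a critical set
of dimension at least two.

In the general case, $G|_\Sigma$ has finitely many critical values. By
Proposition~\ref{prop3} the corresponding levels miss some ball $B_\eta$
with $\eta\leqslant\delta$. Let $x\in\Sigma\cap B_\eta$ and $c=G(x)$. By
Proposition~\ref{prop2} the component $S$ of $x$ in $Z_c$ is compact.
Choose a neighborhood $W$ of $S$, with compact closure in $N$, such that
$f=H^2+(G-c)^2$ vanishes in $\overline W$ only on $S$. Take a smooth
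function $\kappa\geqslant0$ with $\kappa(0)>0$ that vanishes on
$[\frac12\min_{\partial W}f,\infty)$. Put $V_x=\kappa(f)$ in $W$ and
$V_x=0$ outside $W$.

The function $V_x$ is a smooth non-negative first integral with compact
support, and $V_x(x)>0$, $V_x(0)=0$. Countably many of the sets
$\{V_{x_j}>0\}$ cover $\Sigma\cap B_\eta$. If positive numbers $a_j$
decrease fast enough, the series
$$
H^2+\sum_j a_jV_{x_j}
$$
converges with all derivatives. Its sum is a first integral that
vanishes at $0$ and is positive elsewhere in $B_\eta$.
\end{proof}

\section{Three and more degrees of freedom}\label{sec5}

In the previous section we removed a constant factor from the second
integral by dividing by $H$. With one more degree of freedom, the last
integral may vanish on a common level of two others. The limit of the
nearby tori then depends on the direction of approach to this level. We
now use this effect.

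Let $n\geqslant3$. In canonical coordinates, with
$\dot q=\partial H/\partial p$ and $\dot p=-\partial H/\partial q$, put
$z_j=q_j+ip_j$, $I_j=\frac12|z_j|^2$ and
$$
K=I_1-I_2,\qquad S_0=I_1+I_2,\qquad S_1+iS_2=z_1z_2 .
$$
The real functions $S_0,S_1,S_2$ commute with $K$, and
$S_0^2=K^2+S_1^2+S_2^2$. The flow of $S_2=q_1p_2+p_1q_2$ satisfies
$\dot S_0=2S_1$, $\dot S_1=2S_0$. So its shift by the time $\beta/2$
preserves $K$ and takes $S_0$ to
$$
L_\beta=S_0\cosh\beta+S_1\sinh\beta .
$$
Put $P=L_{\ln2}=\frac14(5S_0+3S_1)$. Choose $\omega_3,\dots,\omega_n$ so
that $1,\omega_3,\dots,\omega_n$ are rationally independent, and
consider the polynomial
\begin{equation}\label{eq5_1}
H=K+\sum_{j=3}^n\omega_jI_j+K^2S_0+I_3P+\sum_{j=4}^nI_j^2 .
\end{equation}
The origin is an elliptic equilibrium with diagonalizable linear part
and non-zero frequencies $1,-1,\omega_3,\dots,\omega_n$. In particular,
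it has multiplicity one. The functions $H,K,I_3,\dots,I_n$ are
independent and in involution.

Let $\mathcal O$ be the open set where $(K,I_3)\ne(0,0)$. Define on it
the analytic functions $\nu>0$ and $\beta$ of $(K,I_3)$ by
$$
\nu\cosh\beta=K^2+\tfrac54I_3,\qquad\nu\sinh\beta=\tfrac34I_3 .
$$
Then
\begin{equation}\label{eq5_2}
\nu^2=K^4+\tfrac52K^2I_3+I_3^2,\qquad0\leqslant\beta\leqslant\ln2,
\qquad K^2S_0+I_3P=\nu L_\beta .
\end{equation}

\begin{proposition}\label{prop4}
The system $(\ref{eq5_1})$ is non-resonant, and
$|\varphi^t(x)|\leqslant2|x|$ for all $x$ and~$t$.
\end{proposition}

\begin{proof}
Let $\Phi:\mathcal O\to\mathcal O$ be the time-one map of the
Hamiltonian $\frac12\beta(K,I_3)S_2$. It preserves $K,I_3,\dots,I_n$. On
each trajectory it is the shift by the time $\beta/2$ along the flow of
$S_2$, composed with rotations generated by $K$ and $I_3$. These
rotations do not change $S_0,S_1,S_2$. Hence $S_0\circ\Phi=L_\beta$ and
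$H=h\circ\Phi$, where
$$
h=K+\sum_{j=3}^n\omega_jI_j+\nu(K,I_3)S_0+\sum_{j=4}^nI_j^2
$$
depends only on the actions $I_1,\dots,I_n$. Thus the fibers of the
momentum map in $\mathcal O$ are the preimages under $\Phi$ of the
standard tori.

Up to an invertible rational linear change, the frequencies are the
derivatives of $h$ with respect to $S_0,K,I_3,\dots,I_n$:
$$
\nu,\qquad1+S_0\frac{\partial\nu}{\partial K},\qquad
\omega_3+S_0\frac{\partial\nu}{\partial I_3},\qquad
\omega_j+2I_j\quad(j\geqslant4).
$$
Suppose that their linear combination with constant coefficients
$k_0,k_1,k_3,k_j$ vanishes on an open set. The dependence on $I_j$ gives
$k_j=0$ for $j\geqslant4$. By (\ref{eq5_2}), the coefficient of $S_0$
gives
$$
k_1(4K^3+5KI_3)+k_3(\tfrac52K^2+2I_3)\equiv0 .
$$
So $k_1=k_3=0$, and then $k_0=0$. Therefore the frequencies are
rationally independent on almost all tori.

On $\mathcal O$ the function $L_\beta$ is a first integral. Since
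$|S_1|\leqslant S_0$, we have
$\frac12S_0\leqslant L_\beta\leqslant2S_0$. Hence $S_0$ grows at most
four times along a trajectory, while $I_3,\dots,I_n$ are constant. This
proves the estimate on $\mathcal O$, and by continuity everywhere.
\end{proof}

Consider the three-dimensional cone
$$
Q=\{K=0,\ z_3=\dots=z_n=0\}.
$$
Outside the origin it has two different fibrations by two-dimensional
tori,
\begin{equation}\label{eq5_3}
Q'_c=Q\cap\{S_0=c\},\qquad Q''_c=Q\cap\{P=c\},\qquad c>0.
\end{equation}
The torus $Q'_c$ is a joint orbit of the flows of $K$ and $S_0$. Using
the flow of $S_2$ we see that $Q''_c$ is a joint orbit of the flows of
$K$ and $P$.

\begin{lemma}\label{lem5}
Let a function $V$ be continuous on $Q$ near $0$ and constant on each
torus $(\ref{eq5_3})$ with small $c$. Then $V=V(0)$ on $Q$ near $0$.
\end{lemma}

\begin{proof}
Let $v(c)$ be the value of $V$ on $Q'_c$. On $Q$ we have
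$S_1=S_0\cos\alpha$, where $\alpha=\arg(z_1z_2)$. So on $Q''_c$ the
function $S_0=4c/(5+3\cos\alpha)$ takes all values in $[c/2,2c]$. Thus
$v$ is constant on each such segment, and therefore on an interval
$(0,c_0)$. By continuity this constant is $V(0)$.
\end{proof}

\begin{theorem}\label{th4}
For every $n\geqslant3$, the origin is a stable equilibrium of the
non-resonant polynomial integrable system $(\ref{eq5_1})$. At the same
time,

1) every continuous function that does not increase along the
trajectories near $0$ is constant on $Q$ near $0$;

2) all homogeneous components of positive degree of every formal first
integral vanish on $Q$.

\noindent Thus this equilibrium has no continuous autonomous Lyapunov
function and is not formally stable.
\end{theorem}

\begin{proof}
Stability and non-resonance are proved in Proposition~\ref{prop4}.

Let $V$ be as in 1). On a small torus with rationally independent
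frequencies every half-trajectory is dense, so $V$ is constant on this
torus. Hence, near $0$, the function $V\circ\Phi^{-1}$ is invariant
under the standard torus action on a dense subset of $\mathcal O$, and
by continuity on all of $\mathcal O$. In other words, $V$ is constant on
each set
$$
\{K=k,\ I_3=a,\ L_{\beta(k,a)}=c,\ z_4=\dots=z_n=0\}
$$
with small $k,a,c$ and $(k,a)\ne(0,0)$. For $a=0$ we have $\beta=0$, and
these sets tend to $Q'_c$ as $k\to0$. For $k=0$ we have $\beta=\ln2$,
and they tend to $Q''_c$ as $a\to0$. Now 1) follows from
Lemma~\ref{lem5}.

Let $W=\sum W_d$ be a formal series with $\{H,W\}=0$, and let $H_2$ be
the quadratic part of $H$. On the jets of any order, the operator
$\{H_2,\cdot\}$ is semisimple, the operator $\{H-H_2,\cdot\}$ is
nilpotent, and they commute. The kernel of an operator lies in the
kernel of its semisimple part, so $\{H_2,W\}=0$. Expand $W$ in monomials
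in $z_j,\bar z_j$. Since $1,\omega_3,\dots,\omega_n$ are rationally
independent, $W$ commutes with each of $K,I_3,\dots,I_n$. The equation
$\{H,W\}=0$ then becomes
$$
K^2\{S_0,W_{d-2}\}+I_3\{P,W_d\}=0,\qquad d\geqslant0,
$$
where $W_{-2}=W_{-1}=0$. Setting $z_3=0$, we see that all polynomials
$\{S_0,W_d\}$ vanish for $z_3=0$. Setting $K=0$, we see that all
$\{P,W_d\}$ vanish for $K=0$, $z_3\ne0$, and hence for $K=0$. Therefore
$W_d|_Q$ is invariant under the flows of $K$, $S_0$ and $P$. By
Lemma~\ref{lem5} and homogeneity, it is zero for $d\geqslant1$.

The cone $Q$ contains straight lines through the origin. So neither a
function from 1) nor a formal integral can be positive definite.
\end{proof}

\begin{remark}\label{rem3}
For the system (\ref{eq5_1}), an integral of the kind provided by
Theorem~\ref{th1} can be written explicitly. The rational function
$$
\frac{K^2S_0+I_3P}{K^2+I_3}+I_3+\dots+I_n
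$$
is preserved by the flow on $\mathcal O$ and lies between $\frac14|x|^2$
and $|x|^2$. Its limit at a general point of $Q$ depends on the ratio
$K^2:I_3$. Theorem~\ref{th4} shows that such discontinuity cannot be
avoided.
\end{remark}

For one degree of freedom, $H$ has a strict extremum at an isolated
stable equilibrium, because a half-branch of its zero level would be an
asymptotic trajectory. Thus the method of positive definite first
integrals detects all isolated stable equilibria of analytic integrable
systems exactly when $n\leqslant2$. Two questions about $n=2$ are not
decided here: whether the integral in Theorem~\ref{th3} can be made
analytic when $H$ is reducible, and whether a continuous positive
definite integral exists at every non-isolated stable equilibrium.

\begin{thebibliography}{99}
\bibitem{Pozh} G.K.~Pozharitskii, On the construction of the Liapunov
functions from the integrals of the equations for perturbed motion,
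{\it J. Appl. Math. Mech.}, {\bf 22} (1958), 203--214.
\end{thebibliography}

\end{document}
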